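# A σ-morphic tile with cut points, and σ-morphic balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünbaum and Shephard asked whether one tile can admit exactly $m$ tilings, for any given $m$, and whether it can admit exactly $\aleph_0$. In the plane the second question has been open even for disconnected tiles, and the known three-dimensional example has genus 48. We exhibit a contractible polygonal tile $T_\sigma$, made of nine polygons joined at eight points, and prove that it tiles the plane in exactly $\aleph_0$ ways, with all isometries allowed. We obtain every finite number of tilings with contractible tiles as well. In each dimension $d\ge3$ we obtain all these numbers with polyhedral balls. The only other possible nonzero number of tilings is $2^{\aleph_0}$. This answers three problems of Džuklevski. The construction rests on a graph with four columns whose perfect matchings can change phase once and never change back. Our plane tiles are not topological discs, and for discs both questions remain open.

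## 1. Introduction

### 1.1. The problem of counting tilings

Let $N(T)$ be the number of tilings by congruent copies of a tile $T$, counted up to congruence. The tile is *$m$-morphic* if $N(T)=m$, and *σ-morphic* if $N(T)=\aleph_0$. Grünbaum and Shephard asked whether $m$-morphic tiles exist for all $m$. They also noticed that each of their tiles with infinitely many tilings had continuum many, and asked for a σ-morphic one [8, 9].

For topological discs, Fontaine and Martin reached $m=10$ [5] and Myers reached $m=11$ [10]. No σ-morphic disc is known.

The known σ-morphic examples each relax the problem. Schmitt uses two or more prototiles [12, 13], and Džuklevski uses a set of convex prototiles [4]. Bašić, Džuklevski and Slivková [1] studied both questions for protosets, disconnected tiles, coloured tiles and higher dimensions. They found a σ-morphic tile with generalized matching rules, and σ-morphic solids in every dimension $d\ge3$. Their three-dimensional solid has genus 48 (see [4]). They did not settle the case of one unmarked, possibly disconnected, plane tile. Džuklevski's list of open problems [4, §4] includes the following three.

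- Is there a disconnected σ-morphic plane tile?
- Is there a σ-morphic solid of genus 0 in dimension $d\ge3$?
- Can $\aleph_0<N(T)<2^{\aleph_0}$ hold if the continuum hypothesis fails?

Tiles with cut points have served as an intermediate class before, notably in Socolar and Taylor's work on the einstein problem [15]. Recently Demaine and Langerman proved that tiling the plane by one disconnected polyomino is undecidable [3]. Their theorem concerns the existence of a tiling. Here we must control all tilings, because a single free choice that can be repeated independently gives continuum many.

### 1.2. Main result

**Theorem 1.1.** *The tile $T_\sigma$ of Section 2 is contractible and σ-morphic.*

**Theorem 1.2.** *Let $\kappa\in\{1,2,3,\dots\}\cup\{\aleph_0\}$.*

1. *Some contractible polygonal plane tile $T$ has $N(T)=\kappa$.*
2. *Some union of nine pairwise disjoint simple polygons is σ-morphic.*
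3. *For every $d\ge3$, some polyhedral $d$-ball $T\subset\mathbb R^d$ has $N(T)=\kappa$.*
4. *Every tile $T\subset\mathbb R^d$ has $N(T)\le\aleph_0$ or $N(T)=2^{\aleph_0}$.*

Reflections are allowed, the tiles carry no markings, and tilings are not assumed to be face-to-face or aligned with a lattice. A cube has $2^{\aleph_0}$ tilings, since one layer can slide. So the theorem determines all nonzero values of $N$, both for contractible plane tiles and for balls in dimension at least three.

Clauses (2), (3) and (4) answer the three problems above. For finite $\kappa$, we claim as new only the topology of the tiles. Clause (4) is a direct application of a theorem of Silver [14]. No step uses a computer.

### 1.3. What a σ-morphic tile must do, and how $T_\sigma$ does it

Suppose tilings are built row by row. If a periodic phase $A$ can turn into a phase $B$, and $B$ can turn back into $A$, there are continuum many tilings. We therefore want a change of phase that cannot be undone. One such change gives only one new tiling up to translation. Two independent ones give $\aleph_0$, distinguished by the distance between them.

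The irreversible change comes from perfect matchings of a band with four columns (Lemma 3.1). This band is the infinite zigzag snake graph, whose finite versions are well known to have few matchings [2]. The tile then has three tasks:

- to form a matching;
- to confine the matching to narrow bands;
- to make the bands repeat horizontally, so that only finitely many are independent.

A separate part of the tile performs each task. Imposing several tiling equations through separate parts of one tile is a device of Greenfeld and Tao [7]. Restricting a small tile by a colouring is also used in [3].

Small bumps and dents then force every tiling onto one grid. Such keys go back to Golomb [6]. We use pyramids recognized by their angles, and show that the tiles they align already fill space, as Tsiokos does in [16].

### 1.4. Terminology

A *tile* is a nonempty compact set equal to the closure of its interior. It is *polyhedral* (in the plane, *polygonal*) if it is a finite union of convex polytopes. A *tiling* is a set of congruent copies that have disjoint interiors and cover $\mathbb R^d$. Tilings are locally finite, since the copies have bounded diameter and contain disjoint balls of a fixed radius.

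The *density* of a polyhedral set at a point is the fraction that it occupies of a sufficiently small ball about that point. In a tiling, the densities at each point sum to 1. We write $\tau_w$ for the translation by $w$.

## 2. The tile $T_\sigma$

### 2.1. Start with diamonds and teeth

For $(x,y)\in\mathbb Z^2$, let
$$D(x,y)=\{(X,Y):|X-x|+|Y-y|\le\tfrac12\}.$$
Call this *diamond*, and its centre, *even* or *odd* according to the parity of $x+y$. The gaps between diamonds are squares centred on the lines $Y\in\mathbb Z+\frac12$, which we call *saw lines*. A saw line cuts each gap into an *upper tooth* and a *lower tooth*. The diamonds and teeth tile the plane.

Let $t_i$ be the upper tooth with base $[i,i+1]\times\{\frac12\}$. The *saw* is the part of $\bigcup_i t_i$ with $|X-\frac12|\le4$. It consists of $t_{-3},\dots,t_3$ and two half teeth. The *carrier* of our tile is
$$S_\sigma=D(0,0)\cup D(1,1)\cup D(0,1)\cup D(1,2)\cup\text{saw}.$$

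The pieces $t_{-1},D(0,1),t_0,D(1,1),t_1$ form a pentagon, the *body*, with vertices
$$(-1,\tfrac12),\quad(2,\tfrac12),\quad(1,\tfrac32),\quad(\tfrac12,1),\quad(0,\tfrac32).$$
A chain of two teeth and a half tooth is attached at each of $(-1,\frac12)$ and $(2,\frac12)$. The diamond $D(0,0)$ is attached at $(0,\frac12)$, and $D(1,2)$ at $(1,\frac32)$. Thus $S_\sigma$ consists of nine polygons joined at eight points in the pattern of a tree, and it is contractible.

### 2.2. Read the carrier as three rules

We set up one framework for all the tiles in this paper. A *system* $(\Gamma,S,W)$ in $\mathbb R^d$ consists of the following.

- A group $\Gamma$ of maps $x\mapsto Ax+b$, with $A$ diagonal with entries $\pm1$ and $b\in\mathbb Z^d$, containing $d$ independent translations.
- A *carrier* $S$, which is a finite union of rational $d$-dimensional convex polytopes. No $(d-1)$-dimensional piece of $\partial S$ may lie in the mirror of a reflection in $\Gamma$.
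- A finite nonempty set $W=-W$ of vectors. For each $w\in W$ we require that $\tau_w\in\Gamma$, and that $S$ and $S+w$ have disjoint interiors and share a $(d-1)$-dimensional piece of boundary.

A *layout* is a set $\Lambda\subset\Gamma$ such that the sets $\gamma S$, $\gamma\in\Lambda$, have disjoint interiors and cover $\mathbb R^d$, and such that $\Lambda\tau_w=\Lambda$ for all $w\in W$. The group $\Gamma$ acts on layouts by left multiplication. In all our systems $Aw=\pm w$, so the last condition says that the layout is invariant under translation by $W$.

For $S_\sigma$ we take $W_\sigma=\{\pm(8,0)\}$ and
$$\Gamma_\sigma=\{(X,Y)\mapsto(\varepsilon X+a,\ sY+b):\ \varepsilon,s=\pm1,\ a,b\in\mathbb Z,\ a+b\text{ even}\}.$$
The mirrors are the lines $X\in\mathbb Z$ and $Y\in\mathbb Z$, and they contain no edge of $S_\sigma$. The sets $S_\sigma$ and $S_\sigma+(8,0)$ share the vertical edge of a half tooth. So this is a system.

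Call $s$ the *spin* of $\gamma\in\Gamma_\sigma$. Let $G$ be the graph on the even points in which $(x,y)$ is joined to $(x\pm1,y\pm1)$. The set $\gamma S_\sigma$ consists of:

- the even diamonds at the ends of the edge $\{(a,b),(a+\varepsilon,b+s)\}$ of $G$;
- the two odd diamonds obtained by shifting these by $(0,s)$;
- a saw of length 8 centred at the midpoint of that edge, with upper teeth if $s=+1$ and lower teeth if $s=-1$.

This identifies $\Gamma_\sigma$ with the set of pairs (edge of $G$, spin). An edge of $G$ is determined by its midpoint, which lies on a saw line.

**Lemma 2.1 (the rules).** *A set $\Lambda\subset\Gamma_\sigma$ is a layout if and only if the following hold.*

- **(M)** *Every even point lies on exactly one edge of $\Lambda$. We give the point the spin of that edge.*
- **(C)** *All even points of a column $X=x$ have the same spin.*
- **(L)** *For each saw line and each spin, the abscissae of the midpoints of the edges of $\Lambda$ with that spin on that line form one coset of $8\mathbb Z$.*

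*Proof.* Rule (M) says that each even diamond is covered once. Assume it. An odd diamond $D(x,y)$ can be covered in two ways: by the copy through $(x,y-1)$, if its spin is $+1$, and by the copy through $(x,y+1)$, if its spin is $-1$. Exactly one of these happens if and only if the two spins agree. This is (C).

The teeth on one side of a saw line are covered once if and only if the corresponding intervals of length 8 tile the line. This is (L). Finally, (L) implies invariance under translation by $(8,0)$. ∎

### 2.3. From the carrier to the tile

Fix a system. The facet hyperplanes of the polytopes making up $S$ are rational, so their $\Gamma$-images form a locally finite arrangement. It divides space into convex *cells*, and each $\gamma S$ is a union of cells. A *wall* is a common facet of two cells. It is a *boundary wall* if exactly one of the two lies in $S$.

Choose finitely many points $p_i$, called *sites*, in the relative interiors of boundary walls:

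- one *public* site in every boundary wall;
- for each $w\in W$, one *private* site $p_w$ in a wall between $S$ and $S+w$.

No boundary wall lies in a mirror, so we can choose the sites with trivial stabilizers and in distinct $\Gamma$-orbits. Take closed balls $B_i$ about them, so small that the balls $\gamma B_i$ are pairwise disjoint and each meets only one hyperplane of the arrangement.

Inside the interior of $B_i$ choose a $d$-simplex $\Delta_i\subset S$. Its base lies in the wall and contains $p_i$ in its relative interior. Its apex lies on the normal through $p_i$.

The tile $T$ of the system is obtained from $S$ by the following changes, followed by taking the closure.

- For each public site $p_i$ and each $\delta\in\Gamma$ with $\delta p_i\in\partial S$, remove $\delta\Delta_i$ if it lies in $S$, and add it otherwise.
- For each $w\in W$, remove $\Delta_w$ and add $\tau_{-w}\Delta_w$.

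A removed simplex $\delta\Delta_i$ is a *dent of type $i$*, and an added one is a *bump of type $i$*. There are finitely many changes, each made by a homeomorphism supported in its own ball. So $T$ is homeomorphic to $S$.

**Lemma 2.2 (choice of the simplices).** *The simplices and a number $\omega>0$ can be chosen so that:*

1. *the densities $\omega_i$ of the $\Delta_i$ at their apexes are distinct and lie in $(\omega,2\omega)$;*
2. *$T$ has density greater than $2\omega$ at each of its points, except at the apexes of bumps;*
3. *for $d=2$, the two sides of $\Delta_i$ at the apex have different lengths, and for $d\ge3$, the angles between its edges at the apex are all different.*

*Proof.* Keep the apex of $\Delta_i$ fixed and shrink its base about $p_i$ by a factor $\lambda_i$. The density at the apex tends continuously to 0. All other densities of $T$ stay bounded below, as follows.

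Away from the bumps and dents they are densities of $S$. On a dent the density is at least $1/2$ off the wall. On the rim of a dent it is at least $1/4$, because the dent lies in the right prism over its base. On the base of a bump it is at least $1/2$. At any other point of a bump except the apex, it is at least the density along some lateral edge. As $\lambda_i\to0$, this tends to the $(d-1)$-dimensional density of the base at a vertex, which is positive.

So (1) and (2) hold for small $\omega$ and suitable $\lambda_i$. Both conditions are open, and a small perturbation of the bases gives (3). ∎

We always make such a choice. The tile $T_\sigma$ is the tile of the system $(\Gamma_\sigma,S_\sigma,W_\sigma)$.

## 3. Finding the tilings

### 3.1. The band

A *band* is the subgraph of $G$ on four consecutive columns. Its first two columns form a bi-infinite path with one vertex at each integer height, and so do its last two. The edges between the two middle columns are *rungs*. Each saw line is crossed by exactly one rung.

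```
 y =  4    o       o
                     \
 y =  3        o       o
             /
 y =  2    o       o
                     \
 y =  1        o       o
                 \            <- the rung
 y =  0    o       o
             \
 y = -1        o       o
                     /
 y = -2    o       o
```

*Figure 1. Part of the perfect matching of a band that uses a given rung.*

**Lemma 3.1 (one rung).** *A band has four perfect matchings with no rung. Each rung lies in exactly one perfect matching. That matching has no other rung, and it crosses every saw line exactly once.*

*Proof.* Without rungs, each of the two paths has two perfect matchings.

The rungs meet the left path in vertices whose heights all have the same parity. If a perfect matching had more than one rung, then between two consecutive ones an odd number of vertices of that path would have to be matched among themselves. This is impossible.

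Now take the rung crossing the line at height $\ell=n+\frac12$. Its ends have heights $n$ and $n+1$. Deleting the vertex of height $h$ from a path leaves two rays. These have a unique perfect matching, which crosses the lines at heights $h\pm\frac32,h\pm\frac72,\dots$.

For $h=n$ these heights are $\ell+1,\ell+3,\dots$ and $\ell-2,\ell-4,\dots$. For $h=n+1$ they are $\ell+2,\ell+4,\dots$ and $\ell-1,\ell-3,\dots$. Together with $\ell$, every saw line occurs once. ∎

**Proposition 3.2.** *The system $(\Gamma_\sigma,S_\sigma,W_\sigma)$ has infinitely many orbits of layouts.*

*Proof.* Give spin $+1$ to the columns $0,1,2,3$ modulo 8, and spin $-1$ to the others. This divides the columns into bands. For $n\ge0$, define $\Lambda_n$ by using the rung at height $\frac12$ in every positive band, and the rung at height $n+\frac12$ in every negative band. By Lemma 3.1, $\Lambda_n$ satisfies (M), (C) and (L).

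An element of $\Gamma_\sigma$ preserves all spins or reverses all spins. It therefore carries maximal runs of columns of equal spin to such runs, and their rungs to rungs. So the vertical distance $n$ between the rungs used in adjacent bands depends only on the orbit. ∎

### 3.2. Existence

**Proposition 3.3.** *In any system, if $\Lambda$ is a layout, then $\{\gamma T:\gamma\in\Lambda\}$ is a tiling.*

*Proof.* Outside the balls $\delta B_i$, the tiles agree with their carriers. Consider one ball $\delta B_i$.

Suppose $p_i$ is public. If both halves of the ball lie in one carrier, nothing changes there. Otherwise one tile loses $\delta\Delta_i$ and the other gains it.

Suppose $p_i=p_w$ is private. The tile $\gamma T$ differs from its carrier in $\delta B_w$ only if $\gamma=\delta$, when it loses $\delta\Delta_w$, or if $\gamma=\delta\tau_w$, when it gains $\delta\Delta_w$. Since $\Lambda\tau_w=\Lambda$, both of these belong to $\Lambda$ or neither does. ∎

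## 4. Dents force bumps

In this section and the next, $T$ is the tile of any system, and tilings may use arbitrary isometries.

**Lemma 4.1.** *Suppose a tiling contains $\varphi T$, and let $\delta\Delta_i$ be a dent of $T$. Then the tiling contains a tile $\psi T$, and $T$ has a bump $\delta'\Delta_i$, such that $\psi\delta'=\varphi\delta$.*

*Proof.* Let $p$ be the apex of $\varphi\delta\Delta_i$. The tiles other than $\varphi T$ that contain $p$ have total density $\omega_i<2\omega$ there. By Lemma 2.2 each has density greater than $\omega$. So there is exactly one, say $\psi T$, and its density is $\omega_i$.

By the same lemma, $p$ is the apex of a bump $\psi\delta'\Delta_i$. The bump and the dent coincide near $p$. Hence $(\varphi\delta)^{-1}\psi\delta'$ is a symmetry of the cone of $\Delta_i$ at its apex. For $d\ge3$, Lemma 2.2(3) shows that it is the identity.

For $d=2$ we must exclude the reflection in the bisector. In that position, the short side of the bump runs along the long side of the dent and ends at an interior point $q$ of that side. At $q$ the tile $\varphi T$ has angle $\pi$. The tile $\psi T$ has angle greater than $\pi$ there, since $q$ is a base corner of its bump. So the tiles would overlap. ∎

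**Lemma 4.2.** *The only symmetry of $T$ is the identity.*

*Proof.* Let $w\in W$. Exactly one point of $T$ has density $\omega_w$, namely the apex of the bump $\tau_{-w}\Delta_w$. A symmetry fixes this point and permutes the edges of $T$ that meet there, preserving their lengths and angles. Apply Lemma 2.2(3). ∎

## 5. Every tiling comes from a layout

**Theorem 5.1.** *Every tiling by $T$ is congruent to $\{\gamma T:\gamma\in\Lambda\}$ for some layout $\Lambda$. The number $N(T)$ equals the number of $\Gamma$-orbits of layouts.*

*Proof.* Move the tiling so that it contains $T$. Let $\Lambda$ be the set of all $\gamma\in\Gamma$ for which $\gamma T$ is one of its tiles. By Lemma 4.2, distinct elements give distinct tiles. No two carriers $\gamma S$, $\gamma\in\Lambda$, share a cell, because each cell has interior points outside all the balls.

We claim that these carriers contain every cell. Let $c\subset\gamma S$ be a cell, with $\gamma\in\Lambda$, and let $c'\not\subset\gamma S$ be a cell sharing a wall $f$ with $c$. Then $\gamma^{-1}f$ is a boundary wall, and its public site gives a dent $\Delta_i$ of $T$.

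Lemma 4.1 gives a tile $\psi T$ and a bump $\delta'\Delta_i$ with $\psi\delta'=\gamma$. In particular $\psi\in\Gamma$, so $\psi\in\Lambda$. The bump $\psi\delta'\Delta_i=\gamma\Delta_i$ lies in $c$ and has its base in $f$. Its carrier $\psi S$ therefore contains the cell $c'$ on the other side of $f$. Any two cells are joined by a chain of cells sharing walls, which proves the claim.

Next apply Lemma 4.1 to the dent $\Delta_w$ of a tile $\gamma T$. The only bump of this type is $\tau_{-w}\Delta_w$, so $\gamma\tau_w\in\Lambda$. Since $W=-W$, we get $\Lambda\tau_w=\Lambda$. Thus $\Lambda$ is a layout. By Proposition 3.3 its tiles cover space, so the tiling has no others.

Finally, suppose an isometry $\varphi$ carries the tiling of $\Lambda$ to that of $\Lambda'$. Lemma 4.2 gives $\varphi\Lambda=\Lambda'$, and so $\varphi\in\Gamma$. Conversely, layouts in one orbit give congruent tilings. ∎

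## 6. Countability

**Proposition 6.1.** *The system $(\Gamma_\sigma,S_\sigma,W_\sigma)$ has only countably many layouts.*

*Proof.* By (C) and (L), the columns have spins, and these have period 8. A row $Y=y$ has four even points per period. Those of a given spin are ends of edges crossing one of the two adjacent saw lines, so by (L) there are exactly two of them. Applying this to two consecutive rows shows that each spin occurs on exactly four columns per period.

Every edge of the layout joins adjacent columns of equal spin. So no maximal run of columns of equal spin has length 1. Since the runs of each spin have total length 4 per period, every run has length 2 or 4.

The layout restricts to a perfect matching of each run. A run of length 2 is a path and has two perfect matchings. A run of length 4 has countably many, by Lemma 3.1. The layout is determined by the spins of eight columns and the matchings of at most four runs. ∎

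*Proof of Theorem 1.1.* The tile $T_\sigma$ is homeomorphic to $S_\sigma$, so it is contractible. Propositions 3.2 and 6.1 give exactly $\aleph_0$ orbits of layouts. Apply Theorem 5.1. ∎

*Proof of Theorem 1.2(2).* Leave the body and the two half teeth of $S_\sigma$ in place. Translate the other six polygons by $(16,0),(32,0),\dots,(96,0)$ respectively. The result $S'$ is a union of nine disjoint polygons, and $(\Gamma_\sigma,S',W_\sigma)$ is a system.

If $\Lambda$ is invariant under translation by $(8,0)$, the families $\gamma S'$ and $\gamma S_\sigma$, $\gamma\in\Lambda$, consist of the same polygons with the same multiplicities. So the two systems have the same layouts, and Theorem 5.1 applies. ∎

## 7. Every finite number occurs

The lines $X\in\mathbb Z$, $Y\in\mathbb Z$ and $X+Y\in\mathbb Z$ divide the plane into triangles. Call the translates of $\operatorname{conv}\{0,e_1,e_2\}$ *up triangles*, and the others *down triangles*. Cut each triangle into three quadrilaterals by joining its centroid to the midpoints of its sides.

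Let $C$ be the union of the three quadrilaterals that contain the origin and lie in up triangles. The integer translates of $C$ tile the union of the up triangles. Those of $-C$ tile the union of the down triangles. Put
$$S_m=\bigcup_{i=0}^{m-1}(C+ie_1),\qquad \Gamma_0=\{x\mapsto\pm x+b:b\in\mathbb Z^2\},\qquad W_m=\{\pm me_1,\pm e_2\}.$$
We again call the sign $\pm$ the *spin*. The group has no reflections, and $C$ shares an edge with each of $C\pm e_1$ and $C\pm e_2$. So this is a system.

The carrier $S_m$ meets the interiors of $2m+1$ up triangles, in one polygon each. Above the $X$-axis, $m+1$ of these polygons form a chain joined at the points $(i,0)$, $0\le i<m$. One further polygon hangs below each of these points. Hence $S_m$ is contractible.

**Proposition 7.1.** *The system $(\Gamma_0,S_m,W_m)$ has exactly $m$ orbits of layouts.*

*Proof.* Let $L=m\mathbb Z\times\mathbb Z$. A layout must contain carriers $S_m+a$ and $-S_m+b$, in order to cover both kinds of triangle. It then contains all their $L$-translates, and these already tile the plane. So layouts correspond to pairs $(a,b)\in(\mathbb Z^2/L)^2$.

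A translation by $c$ sends $(a,b)$ to $(a+c,b+c)$. The half-turn $x\mapsto c-x$ sends it to $(c-b,c-a)$. The orbits are therefore classified by $b-a\in\mathbb Z^2/L$, which takes $m$ values. ∎

With Theorems 5.1 and 1.1, this proves Theorem 1.2(1).

## 8. Balls in higher dimensions

In the plane, different copies of a carrier cross at cut points. In space we let them pass at different heights. Let $(\Gamma,S,W)$ be the system of $S_\sigma$ or of $S_m$.

### 8.1. The solid

The *hubs* are the points of $\mathbb Z\times(\mathbb Z+\frac12)$ for $S_\sigma$, and the points of $\mathbb Z^2$ for $S_m$. In each case $\Gamma$ permutes the hubs, and every cut point of $S$ is a hub.

Let $N_h$ be the axis-parallel square of side $1/5$ centred at the hub $h$, and let $S^\circ$ be the closure of $S\setminus\bigcup_hN_h$. Define $\widehat S$ to be the union of $S^\circ\times[-\frac12,\frac12]$ with the following *plugs*.

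| carrier | hubs $h$ | plug |
|---|---|---|
| $S_\sigma$ | the hubs on the saw: $(i,\frac12)$ for $-3\le i\le4$ | $N_h\times[\frac16,\frac12]$ |
| $S_\sigma$ | the hubs on the two odd diamonds: $(0,\frac12),(0,\frac32),(1,\frac32),(1,\frac52)$ | $N_h\times[-\frac16,\frac16]$ |
| $S_m$ | $(i,0)$ for $0\le i<m$ | $N_h\times[0,\frac12]$ |

**Lemma 8.1.** *$\widehat S$ is a polyhedral $3$-ball.*

*Proof.* The components of $S^\circ$ are simple polygons, so they give pairwise disjoint prisms. After we merge the two plugs of $\widehat S_\sigma$ at $(0,\frac12)$, the plugs are pairwise disjoint boxes.

A component of $S^\circ$ that meets $\partial N_h$ meets it in a single arc. So a prism and a box are disjoint or meet in a disc contained in both boundaries. They meet exactly when the corresponding polygon of $S$ contains the hub of the box. By the descriptions in Sections 2.1 and 7, the incidence graph of prisms and boxes is a tree.

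Thus $\widehat S$ is built by repeatedly gluing a polyhedral ball to another along a boundary disc. Each such gluing gives a ball [11, Chapter 3]. ∎

### 8.2. Its tilings

Let $\widehat\Gamma$ consist of the maps
$$(X,Y,Z)\mapsto(\gamma(X,Y),\ sZ+c),$$
where $\gamma\in\Gamma$ has spin $s$ and $c\in\mathbb Z$. Let $\widehat W=W\cup\{\pm e_3\}$.

For $S_m$ this group has no reflections. For $S_\sigma$ its mirrors are the planes $X\in\mathbb Z$. The faces of $\widehat S_\sigma$ parallel to them lie at $X=-\frac72$, at $X=\frac92$, or at distance $1/10$ from an integer. Hence $(\widehat\Gamma,\widehat S,\widehat W)$ is a system.

**Lemma 8.2.** *The systems $(\widehat\Gamma,\widehat S,\widehat W)$ and $(\Gamma,S,W)$ have the same number of orbits of layouts.*

*Proof.* A layout in $\widehat\Gamma$ is invariant under $\tau_{e_3}$. It is therefore the full preimage $\widehat\Lambda$ of a set $\Lambda\subset\Gamma$ under the projection $\widehat\Gamma\to\Gamma$. It suffices to show that $\widehat\Lambda$ is a layout if and only if $\Lambda$ is. The invariance conditions for $W$ are the same, so we compare the covering conditions.

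Suppose $\widehat\Lambda$ is a layout. Then the sets $\gamma S$ cover almost every point outside the squares $N_h$ once. Their multiplicity is constant inside each diamond and half tooth, or, for $S_m$, inside each quadrilateral. Each of these has interior points outside the squares. So $\Lambda$ is a layout.

Conversely, let $\Lambda$ be a layout. We need only check the columns $N_h\times[-\frac12,\frac12]$.

For $S_\sigma$, each hub lies on exactly one saw of spin $+1$ and one of spin $-1$, since saws end at half-integer abscissae. These fill the upper and lower thirds of the column. The hub is a vertex of exactly one odd diamond, whose owner fills the middle third.

For $S_m$, each hub is the centre of one translate of $C$ and one of $-C$. Their owners fill the upper and lower halves. ∎

*Proof of Theorem 1.2(3).* For $d=3$, combine Lemmas 8.1 and 8.2 with Theorem 5.1 and the counts of Sections 6 and 7.

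For $d>3$, use the carrier $\widehat S\times[0,1]^{d-3}$, which is a ball, and the group $\widehat\Gamma\times\mathbb Z^{d-3}$. Add $\pm e_4,\dots,\pm e_d$ to $\widehat W$. The layouts of this system are exactly the sets $\widehat\Lambda\times\mathbb Z^{d-3}$ with $\widehat\Lambda$ a layout in $\widehat\Gamma$, so the number of orbits is unchanged. ∎

## 9. No intermediate cardinal

Silver's theorem [14] states that a coanalytic equivalence relation on a Polish space either has countably many classes or admits a nonempty perfect set of pairwise inequivalent points. In particular it applies to Borel relations.

*Proof of Theorem 1.2(4).* Let $T$ be any tile and let $I$ be the isometry group of $\mathbb R^d$. The symmetry group of $T$ is compact. So the space $P=I/\operatorname{Sym}(T)$ of copies of $T$ is locally compact, Hausdorff and second countable.

Give the set of closed subsets of $P$ the Fell topology. It is generated by the conditions "$F$ meets $U$", for $U$ open, and "$F$ misses $K$", for $K$ compact. This space is compact and metrizable, and $I$ acts continuously on it. By local finiteness, each tiling is a closed subset of $P$.

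The tilings form a closed subspace $\mathcal X$, because both ways of failing to be a tiling are open conditions. First, if two distinct members of $F$ have overlapping interiors, they have disjoint neighbourhoods $U,V$ such that every member of $U$ overlaps every member of $V$. No set meeting both $U$ and $V$ is a tiling. Second, if $F$ fails to cover a point, then $F$ misses the compact set of copies containing that point.

Congruence on $\mathcal X$ is the image of the σ-compact space $I\times\mathcal X$ under the continuous map $(g,F)\mapsto(F,gF)$. It is therefore Borel. Silver's theorem gives at most $\aleph_0$ classes or at least $2^{\aleph_0}$, and $|\mathcal X|\le2^{\aleph_0}$. ∎

## 10. Remarks and open problems

1. *Discs.* Is there a σ-morphic topological disc in the plane, and an $m$-morphic disc for every $m$? These are the questions in their original form, and we do not settle them. In our tilings, rule (C) passes information vertically and rule (L) passes it horizontally, and the two cross at the cut points.

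2. *Cut points.* The tile $T_\sigma$ has eight. Does one suffice? Can every finite $m$ be obtained with a bounded number?

3. *Periodic tilings.* The layouts $\Lambda_n$ have periods in one direction only. Schmitt found σ-morphic protosets almost all of whose tilings are periodic [13]. Is there a single contractible σ-morphic tile with infinitely many doubly periodic tilings?

4. *Convexity.* Our balls are far from convex. Is there a σ-morphic convex polytope in some dimension?

## References

[1] B. Bašić, A. Džuklevski and A. Slivková, Solutions to seven and a half problems on tilings, *Electron. J. Combin.* 30(2) (2023), P2.50.

[2] İ. Çanakçı and R. Schiffler, Cluster algebras and continued fractions, *Compos. Math.* 154 (2018).

[3] E. D. Demaine and S. Langerman, Tiling the plane by a single disconnected polyomino is undecidable, arXiv:2612.35666.

[4] A. Džuklevski, A σ-morphic convex protoset, arXiv:2507.20867.

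[5] A. Fontaine and G. E. Martin, Polymorphic polyominoes, *Math. Mag.* 57 (1984).

[6] S. W. Golomb, Tiling with sets of polyominoes, *J. Combin. Theory* 9 (1970).

[7] R. Greenfeld and T. Tao, A counterexample to the periodic tiling conjecture, *Ann. of Math.* 200 (2024).

[8] B. Grünbaum and G. C. Shephard, Patch-determined tilings, *Math. Gaz.* 61 (1977).

[9] B. Grünbaum and G. C. Shephard, Some problems on plane tilings, in *The Mathematical Gardner* (D. A. Klarner, ed.), 1981, 167–196.

[10] J. S. Myers, Polyform tiling, https://www.polyomino.org.uk/mathematics/polyform-tiling/.

[11] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[12] P. Schmitt, Pairs of tiles which admit finitely or countably infinitely many tilings, *Geom. Dedicata* 20 (1986), 133–142.

[13] P. Schmitt, σ-Morphic sets of prototiles, *Discrete Comput. Geom.* 2 (1987), 271–295.

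[14] J. H. Silver, Counting the number of equivalence classes of Borel and coanalytic equivalence relations, *Ann. Math. Logic* 18 (1980), 1–28.

[15] J. E. S. Socolar and J. M. Taylor, Forcing nonperiodicity with a single tile, *Math. Intelligencer* 34 (2012), arXiv:1009.1419.

[16] I. Tsiokos, A strongly aperiodic monotile in three dimensions, arXiv:2609.19214.
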